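# Sharp forms of Han's hypothesis-testing theorems for classical and quantum sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han determined the exponents of the second-kind error and correct-testing probabilities when the first-kind error is at most $e^{-nr}$. We estimate the probabilities themselves. For every general source, classical or quantum, we give a finite-$n$ information-spectrum formula with an explicit remainder. For independent, possibly nonstationary quantum sources, we show that the spectrum determines the optimal error up to a bounded factor, uniformly as $r\downarrow0$. In particular, the third-order term in the quantum Stein lemma is $\frac12\log n$. In the correct-testing regime we show that the polynomial prefactor for noncommuting sources is exactly $n^{-1/2}$, which differs from the classical one.

## 1. Setting and known results

A *general source pair* is an arbitrary sequence of densities $\rho_n,\sigma_n$ in von Neumann algebras with faithful normal semifinite traces, all written $\operatorname{Tr}$. Commutative algebras give Han's sources on abstract alphabets [1]. The algebras $B(\mathcal H_n)$ give quantum sources. A test is an element $0\le T\le1$. Put
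$$\beta_n(\varepsilon)=\min\{\operatorname{Tr}\sigma_nT:\ \operatorname{Tr}\rho_n(1-T)\le\varepsilon\}.$$
As in [1], consider tests with $\liminf-\frac1n\log\operatorname{Tr}\rho_n(1-T_n)\ge r$. Over these, $B_e(r)$ is the supremum of $\liminf-\frac1n\log\operatorname{Tr}\sigma_nT_n$, and $B_e^*(r)$ is the infimum of $\limsup-\frac1n\log\operatorname{Tr}\sigma_n(1-T_n)$. We often omit $n$.

Let $\nu$ be the measure on $(0,\infty)^2$ with $\nu(I\times J)=\operatorname{Tr}1_I(\rho)1_J(\sigma)$. The Nussbaum–Szkoła distributions [2, 3] are $P=a\,\nu(da,db)$ and $\bar P=b\,\nu(da,db)$, each completed to a probability measure by its own extra atom. The *information spectrum* is the law of $Z=\log(dP/d\bar P)$ under $P$. For classical sources it is Han's spectrum. For $\lambda>0$ define
$$p(\lambda)=1-\operatorname{Tr}(\rho-\lambda\sigma)_+,\qquad m(\lambda)=E_P\min(1,\lambda e^{-Z}),\qquad h(\lambda)=E_P\frac{\lambda}{\lambda+e^{Z}}.$$
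Here $p(\lambda)=\min_T\{\operatorname{Tr}\rho(1-T)+\lambda\operatorname{Tr}\sigma T\}$, so Lagrange duality gives
$$\beta(\varepsilon)=\sup_{\lambda>0}\frac{p(\lambda)-\varepsilon}{\lambda}.\tag{1}$$
Define $\beta^{\rm cl}$ and $\hat\beta$ by replacing $p$ in (1) with $m$ and $h$, respectively. Both depend only on the spectrum, and $\beta^{\rm cl}$ is the optimal error for testing $P$ against $\bar P$.

Han's Theorem 2.1 states that, for classical sources,
$$B_e(r)=\inf_R\{R+\eta(R):\eta(R)<r\},\qquad \eta(R)=\liminf_n-\tfrac1n\log P_n\{Z_n\le nR\}.\tag{2}$$
His Theorem 4.1 gives $B_e^*$ under two regularity assumptions. The strongest later results known to me are the following.

* Nagaoka and Hayashi [4] gave assumption-free formulas for both exponents, also for quantum sources. These use the errors of the tests $\{\rho_n>e^{nR}\sigma_n\}$.
* Cheng and Liu [5] proved $h\le p\le2h$ on separable Hilbert spaces. With Han's theorem, this implies (2) there.
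* Nuradha, Bhalerao, Hirche, Wilde and Xu [6] showed that, for i.i.d. faithful noncommuting states, $h$ approximates the Bayes error up to an exponentially smaller term. They deduced the exact Chernoff prefactor.
* At fixed $\varepsilon$, the second-order term of $-\log\beta_n(\varepsilon)$ is due to Li [7] and Tomamichel and Hayashi [8]. Li placed the third-order term between $O(1)$ and $2\log n+O(1)$. The recent bounds of [9, proof of Corollary 1] place it between $O(1)$ and $\log n+O(1)$.
* Mosonyi and Ogawa [10] found $B_e^*$ for i.i.d. quantum sources. Their converse (see also [11]) is (7) below with $1$ in place of $Cn^{-1/2}$. It determines the exponent but not the polynomial factor.

## 2. Results

Formula (2) is an identity, so it can be improved only in scope and in precision. Put
$$Q_s=\operatorname{Tr}\rho^s\sigma^{1-s},\qquad Q^{(2)}_s=\operatorname{Tr}(\rho^{s/2}\sigma^{(1-s)/2})^2 .$$

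**Theorem 1 (all general sources).**

(a) We have $h\le p\le3h$, and (2) holds for every general source pair.

(b) For every $n$, $0<s<1$, $\lambda>0$ and $0<\delta<\varepsilon$,
$$0\le p(\lambda)-h(\lambda)\le2\lambda^{1-s}Q_s^{(2)},\tag{3}$$
$$\hat\beta(\varepsilon)\le\beta(\varepsilon)\le\hat\beta(\varepsilon-\delta)+\big(2\delta^{-s}Q_s^{(2)}\big)^{1/(1-s)}.\tag{4}$$

(c) Suppose $B_e$ is finite and right-continuous at $r>0$. Suppose also that $\limsup\frac1n\log Q^{(2)}_s<-sr-(1-s)B_e(r)$ for some $s\in(0,1)$. Then, for some $c>0$,
$$\beta_n(e^{-nr})=\hat\beta_n(e^{-nr})+O\big(e^{-n(B_e(r)+c)}\big).$$

Call a source pair *independent noncommuting* if $\rho_n=\bigotimes_{k=1}^n\rho_{n,k}$ and $\sigma_n=\bigotimes_{k=1}^n\sigma_{n,k}$, with all letters $(\rho_{n,k},\sigma_{n,k})$ in a fixed compact set $\mathcal K$ of noncommuting pairs of $d\times d$ density matrices. As in [1], neither stationarity nor consistency in $n$ is required. Define the tilted law $dP_s=e^{(s-1)Z}dP/Q_s$.

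**Theorem 2 (error probability, uniformly in $r$).** Consider an independent noncommuting source pair with $\sigma>0$ for all $(\rho,\sigma)\in\mathcal K$. Fix $s_0,\delta\in(0,1)$. There is a constant $L$ such that, for all large $n$,
$$L^{-1}\beta_n^{\rm cl}(\varepsilon)\le\beta_n(\varepsilon)\le L\,\beta_n^{\rm cl}(\varepsilon)\qquad\text{whenever } e^{-D(P_{s_0}\|P)}\le\varepsilon\le1-\delta.\tag{5}$$

For faithful i.i.d. sources, $D(P_{s_0}\|P)/n\to D(\sigma_1\|\rho_1)$ as $s_0\downarrow0$. So (5) covers every $r>0$ with $B_e(r)>0$, together with moderate deviations and fixed $\varepsilon$.

**Corollary (third-order quantum Stein lemma).** Let $\rho,\sigma$ be density matrices with $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$. Put $D=D(\rho\|\sigma)$, and suppose $V=\operatorname{Tr}\rho(\log\rho-\log\sigma)^2-D^2>0$. For the i.i.d. source and fixed $0<\varepsilon<1$,
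$$-\log\beta_n(\varepsilon)=nD+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1).\tag{6}$$

*Proof.* Restrict to $\operatorname{supp}\sigma$. The single-letter $Z$ has mean $D$ and variance $V$, so Strassen's theorem [12] is (6) for $\beta^{\rm cl}_n$. If the states commute, $\beta_n=\beta_n^{\rm cl}$. Otherwise apply (5). ∎

**Theorem 3 (correct testing).** Consider an independent noncommuting source pair with $\rho>0$ for all $(\rho,\sigma)\in\mathcal K$. Fix $\alpha>1$ and put
$$\theta=1-1/\alpha,\qquad W_n=\rho_n^{-\theta/2}\sigma_n\rho_n^{-\theta/2},\qquad\omega_n=W_n^\alpha/\operatorname{Tr}W_n^\alpha.$$
There is $C$ such that, for all large $n$ and all $\varepsilon\in(0,1)$,
$$1-\beta_n(\varepsilon)\le Cn^{-1/2}\|W_n\|_\alpha\,\varepsilon^\theta.\tag{7}$$
If $-\log\varepsilon_n=D(\omega_n\|\rho_n)+o(\sqrt n)$, the reverse inequality holds at $\varepsilon_n$ with another positive constant.

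For i.i.d. sources, [10] gives $B_e^*(r)=\sup_{\alpha>1}\{\theta r-\log\|W_1\|_\alpha\}$, whose stationarity condition is $r=D(\omega_1\|\rho_1)$. Hence, whenever the supremum is attained at some $\alpha\in(1,\infty)$,
$$1-\beta_n(e^{-nr})\asymp n^{-1/2}e^{-nB_e^*(r)}.$$
For nondegenerate commuting pairs, the Bahadur–Rao theorem gives the prefactor $n^{-1/(2\alpha)}$ instead.

**What is new.** The main new results are the uniformity in Theorem 2, its corollary, and Theorem 3. Theorem 1 carries the results of [5, 6] to Han's full generality, with an explicit dimension-free remainder. I claim no novelty for (a) on Hilbert spaces or for the faithful i.i.d. case of (c).

Estimate (5) cannot hold for all general sources. Take $\psi=(\sqrt t,\sqrt{1-t})$ and
$$\rho=\tfrac12(|\psi\rangle\langle\psi|\oplus1\oplus0),\qquad\sigma=\tfrac12(\operatorname{diag}(t,1-t)\oplus0\oplus1),\qquad\varepsilon=\tfrac{1-t}2.$$
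Since $|\psi\rangle\langle\psi|\le2\operatorname{diag}(t,1-t)$, we have $\beta(\varepsilon)\ge t/4$. On the other hand, $\beta^{\rm cl}(\varepsilon)\le t^2/2$.

**Conventions.** For $X,Y\ge0$, write $\operatorname{Tr}(XY)^q$ for $\operatorname{Tr}(X^{1/2}YX^{1/2})^q$. It is increasing in each of $X,Y$. We use the Araki–Lieb–Thirring inequality [13]:
$$\operatorname{Tr}(XY)^{kq}\le\operatorname{Tr}(X^kY^k)^q\qquad(k\ge1\text{ real},\ q>0).\tag{ALT}$$
From Section 4 on, $n$ is large, and $c,C>0$ depend only on $\mathcal K$ and fixed parameters.

## 3. Proof of Theorem 1

Put $A=\rho$ and $B=\lambda\sigma$, so that $p=\frac12\operatorname{Tr}(A+B-|A-B|)$. The inequalities between $p$ and $h$ do not use normalization. Replace $A$ by $A1_{[1/j,j]}(A)$, and likewise $B$. As $j\to\infty$, $p$ converges by $L^1$-continuity and $h$ by monotone convergence. Truncation does not increase $\operatorname{Tr}(A^{s/2}B^{(1-s)/2})^2$. Compressing to the join of the supports, we may therefore assume that $A,B$ are bounded and $\operatorname{Tr}1<\infty$.

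**Lower bound** (as in [2, 5]). Let $\mathsf L,\mathsf R$ be left multiplication by $A$ and right multiplication by $B$ on $L^2$. Let $\Pi=1_{(0,\infty)}(A-B)$. Completing the square gives
$$p=\langle1-\Pi,\mathsf L(1-\Pi)\rangle+\langle\Pi,\mathsf R\Pi\rangle\ge\Big\langle1,\frac{\mathsf{LR}}{\mathsf L+\mathsf R}1\Big\rangle=h.$$

**Upper bound.** We use a factorization modelled on the scattering formula for Casimir energies [14]. For $t>0$ put $f_t=A(t+iA)^{-1}$ and $g_t=B(t-iB)^{-1}$. Both have norm less than one, and
$$(1+iA/t)(1-f_tg_t)(1-iB/t)=1+i(A-B)/t.$$
The functional $X\mapsto\operatorname{Tr}\log|X|$ is additive on products of invertible elements and sends $e^Y$ to $\operatorname{Re}\operatorname{Tr}Y$ [15]. Also $\int_0^\infty\log|1+ix/t|\,dt=\pi|x|/2$. Therefore
$$p=\frac1\pi\int_0^\infty\sum_{k\ge1}\frac1k\operatorname{Re}\operatorname{Tr}(f_tg_t)^k\,dt.$$
The term $k=1$ equals $h$, because
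$$\frac1\pi\int_0^\infty\frac{ab(t^2+ab)}{(t^2+a^2)(t^2+b^2)}\,dt=\frac{ab}{a+b}.$$

Write $f_t=|f_t|^{1/2}U|f_t|^{1/2}$ with $U$ unitary, and similarly for $g_t$. For $k\ge2$, Hölder's inequality and (ALT) give
$$|\operatorname{Tr}(f_tg_t)^k|\le\operatorname{Tr}(|f_t||g_t|)^k\le\operatorname{Tr}(|f_t|^{k/2}|g_t|^{k/2})^2.$$
Bernoulli's inequality gives $|f_t|^{k/2}\le|f_{t\sqrt{k/2}}|$, and likewise for $g$. Rescaling $t$, we get
$$p-h\le\sqrt2\sum_{k\ge2}k^{-3/2}\,\Gamma\le2\sqrt2\,\Gamma,\qquad\Gamma=\frac1\pi\int_0^\infty\operatorname{Tr}(|f_t||g_t|)^2dt.$$
By (ALT), $\Gamma\le\frac1\pi\int\operatorname{Tr}|f_t|^2|g_t|^2dt=h/2$. Thus $p\le3h$.

For (3), assume by symmetry that $s\ge\frac12$. Put $X_t=A^{1-s/2}(A^2+t^2)^{-1/2}$ and $Y=A^{s/4}B^{(1-s)/2}A^{s/4}$. Since $|g_t|\le(B/t)^{(1-s)/2}$,
$$\operatorname{Tr}(|f_t||g_t|)^2\le t^{s-1}\operatorname{Tr}(X_tY)^2\le t^{s-1}\operatorname{Tr}X_t^2Y^2.$$
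For $a>0$,
$$\int_0^\infty \frac{t^{s-1}a^{2-s}}{a^2+t^2}\,dt=\frac{\pi}{2\sin(\pi s/2)}\le\frac\pi{\sqrt2}.$$
So $\Gamma\le\operatorname{Tr}Y^2/\sqrt2=\lambda^{1-s}Q_s^{(2)}/\sqrt2$, which proves (3).

**Consequences.** From $m/2\le h\le p\le3h\le3m$ and (1),
$$\tfrac12\beta^{\rm cl}(2\varepsilon)\le\beta(\varepsilon)\le3\beta^{\rm cl}(\varepsilon/3).$$
So $(\rho_n,\sigma_n)$ and $(P_n,\bar P_n)$ have the same $B_e$. Rounding a randomized classical test at $\frac12$ at most doubles both errors, so Han's theorem applies and gives (2).

The quantity $(2\lambda^{1-s}Q_s^{(2)}-\delta)/\lambda$ is positive only if $\lambda^{1-s}>\delta/(2Q^{(2)}_s)$. In that case it is at most $(2\delta^{-s}Q_s^{(2)})^{1/(1-s)}$. With (1) and (3), this proves (4).

For (c), take $\varepsilon=e^{-nr}$ and $\delta=\varepsilon e^{-n\kappa}$. For small $\kappa>0$, the last term in (4) has exponent strictly greater than $B_e(r)$. Convexity of $\hat\beta$ gives
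$$\hat\beta(\varepsilon-\delta)-\hat\beta(\varepsilon)\le2e^{-n\kappa}\hat\beta(\varepsilon/2).$$
Right-continuity gives $\hat\beta(\varepsilon/2)\le\beta(\varepsilon/2)\le e^{-n(B_e(r)-\kappa/2)}$ for large $n$. This proves (c). ∎

## 4. Two tools

Write $\#(Y>t)$ for the number of eigenvalues of $Y$ above $t$. For matrices $A,B\ge0$ and $w>0$,
$$\operatorname{Tr}(A-wB)_+=w\int_{\mathbb R}e^x\,\#\big(A^{1/2}(B+e^x)^{-1}A^{1/2}>w\big)\,dx.\tag{8}$$
This is the Birman–Schwinger principle: by Sylvester's law of inertia, the count equals $\#(A-wB>we^x)$.

The next lemma says that, for noncommuting letters, operators like the one in (8) vary with $x$ only on the scale $\sqrt n$, in Schatten norm. This fails for commuting letters.

**Lemma 4.** Fix $\alpha\ge1$. Let $X=\bigotimes_{k=1}^nX_k$ and $B=\bigotimes_{k=1}^nB_k$, with $(X_k,B_k)$ in a fixed compact set of matrix pairs satisfying $B_k>0$ and $[X_kX_k^*,B_k]\ne0$. Put
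$$W=XX^*,\qquad\omega=W^\alpha/\operatorname{Tr}W^\alpha,\qquad K=\log B,\qquad x_0=\operatorname{Tr}\omega K.$$
Let $\phi_0\ge0$ satisfy $|\phi_0^{(j)}(y)|\le Ce^{-c|y|}$ for $0\le j\le4$. There is a probability measure $\chi$ on $[-\log L_0,0]$, with $L_0$ independent of $n$, such that $\phi=\phi_0*\chi$ and $N_x=X^*\phi(K-x)X$ satisfy
$$\|\partial_x^jN_x\|_\alpha\le Cn^{-(j+1)/2}e^{-|x-x_0|/\sqrt n}\,\|W\|_\alpha\qquad(j=0,1,2).\tag{9}$$

The conclusion is unchanged if $X$ or $B$ is multiplied by a positive scalar.

*Proof.* First consider one letter, omitting $k$. For real $v$, put $W_v=B^{v/2}WB^{v/2}$ and $\omega_v=W_v^\alpha/\operatorname{Tr}W_v^\alpha$. Polar decomposition and (ALT), with exponents $\alpha$ and $\frac12$, give
$$\|X^*B^{v+iu}X\|_\alpha^\alpha=\|W_v^{1/2}B^{iu}W_v^{1/2}\|_\alpha^\alpha\le\|W_v\|_\alpha^\alpha\,\|\omega_v^{1/2}B^{iu}\omega_v^{1/2}\|_1.$$
The last factor is the fidelity of $\omega_v$ and $\omega_v'=B^{iu}\omega_vB^{-iu}$. It is at most $(1-\frac14\|\omega_v-\omega_v'\|_1^2)^{1/2}$ by [16].

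By compactness, $\|[\omega,\log B]\|_2\ge c$. So in an eigenbasis of $B$ there are indices $i,l$ with $|\omega_{il}|\ge c$ and $d_k:=|\log b_i-\log b_l|\in[c,C]$. Uniform continuity gives $|(\omega_v)_{il}|\ge c/2$ for small $|v|$. Hence $\|\omega_v-\omega_v'\|_1\ge c|\sin(d_ku/2)|$.

Next, $\frac d{dv}\log\|W_v\|_\alpha=\operatorname{Tr}\omega_v\log B$. This is uniformly Lipschitz in $v$, since $W\mapsto W^\alpha$ is Lipschitz in Hilbert–Schmidt norm on bounded sets.

Now multiply over the letters, and put $S(u)=\frac1n\sum_k\sin^2(d_ku/2)$. For $|v|\le n^{-1/2}$,
$$\|X^*B^{v+iu}X\|_\alpha\le C\|W\|_\alpha e^{vx_0-cnS(u)},\qquad\|\omega^{1/2}B^{iu}\omega^{1/2}\|_1\le e^{-cnS(u)}.\tag{10}$$
There is a constant $u_0>0$ such that $S(u)\ge cu^2$ for $|u|\le u_0$.

Let $\chi_1$ be the average over $k$ of the uniform laws on $[-d_k,0]$, and let $\chi=\chi_1*\chi_1*\chi_1$. Write $\tilde\phi(z)=\int\phi(y)e^{-zy}dy$, where $z=v+iu$ and $|v|\le n^{-1/2}$. Then $|\tilde\phi_0(z)|\le C(1+|u|)^{-4}$ and $|\tilde\chi(z)|\le C$. For $|u|>u_0$,
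$$|\tilde\chi_1(z)|=\Big|\frac1n\sum_k\frac{e^{zd_k}-1}{zd_k}\Big|\le C\big(\sqrt{S(u)}+n^{-1/2}\big).$$
It follows that
$$|\tilde\phi(z)|\,e^{-cnS(u)}\le Cn^{-3/2}(1+|u|)^{-4}\qquad(|u|>u_0).\tag{11}$$

Fourier inversion gives
$$\partial_x^jN_x=\frac1{2\pi}\int(-z)^j\tilde\phi(z)e^{-zx}X^*B^zX\,du.$$
Choose $v=\operatorname{sgn}(x-x_0)/\sqrt n$ and apply (10). Apart from the factor $e^{-|x-x_0|/\sqrt n}\|W\|_\alpha$, the range $|u|\le u_0$ contributes $O(n^{-(j+1)/2})$. By (11), the rest contributes $O(n^{-3/2})$. ∎

## 5. Proof of Theorem 2

Put $q_s(\lambda)=n^{-1/2}\lambda^{1-s}Q_s$. The main task is to prove
$$p(\lambda)-h(\lambda)\le Cq_s(\lambda)\qquad(\lambda>0,\ s_0\le s\le1),\tag{12}$$
with $C$ uniform up to $s=1$.

**Step 1: classical estimates.** Under $P_s$, the variable $Z$ is a sum of $n$ independent terms. Their third absolute moments are uniformly bounded for $s\in[s_0,1]$.

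No term is constant. Otherwise every eigenvector of that letter's $\rho$ with nonzero eigenvalue would be an eigenvector of its $\sigma$, and the two would commute. By compactness the variances lie in $[c,C]$. So the Berry–Esseen theorem applies with error $C/\sqrt n$. In particular, every unit interval has $P_s$-probability at most $C/\sqrt n$.

Changing measure and using $e^{(1-s)y-|y|}\le e^{-s_0|y|}$, we obtain $E_Pe^{-|Z-\log\lambda|}\le Cq_s(\lambda)$. Therefore
$$0\le m(\lambda)-h(\lambda)\le Cq_s(\lambda),\qquad0\le\lambda h'(\lambda)\le Cq_s(\lambda).\tag{13}$$

For one letter, $Q_s-Q_s^{(2)}=\frac12\|[\rho^{s/2},\sigma^{(1-s)/2}]\|_2^2>0$ when $0<s<1$. For the product, compactness gives $Q_s^{(2)}\le e^{-cn}Q_s$ on $[s_0,\frac34]$. There (12) follows from (3). It remains to treat $\theta:=1-s\in[0,\frac14]$.

**Step 2: an operator majorant.** Put $A=\rho_n$, $B=\lambda\sigma_n$, $K=\log B$ and $t=e^x$. Dots denote $x$-derivatives. Let $\varphi_0(y)=e^y/(1+e^y)^2$. Apply Lemma 4 with
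$$\alpha=1,\qquad X=B^{\theta/2}A^{s/2},\qquad\phi_0(y)=e^{-\theta y}\varphi_0(y).$$
Its constants are uniform in $\theta$ and $\lambda$, and $\|W\|_1=\lambda^\theta Q_s$.

Let $\kappa=1/\int e^{\theta y}\chi(dy)\in[1,L_0]$ and $\varphi(y)=\kappa e^{\theta y}\phi(y)$. Then $\varphi$ is the convolution of $\varphi_0$ with a probability measure on $[-\log L_0,0]$. So $f(y)=\int_y^\infty\varphi$ satisfies
$$(1+L_0e^y)^{-1}\le f(y)\le(1+e^y)^{-1}.\tag{14}$$
Define $G_x=A^{1/2}f(K-x)A^{1/2}$. It increases from $0$ to $A$, and $\dot G_x=\kappa t^{-\theta}A^{\theta/2}N_xA^{\theta/2}$. Put
$$\mathcal E=L_0X^*X+\kappa\sqrt n\int|\dot N_y|\,dy+\kappa n\int|\ddot N_y|\,dy,\qquad M_x=t^{-\theta}A^{\theta/2}\mathcal EA^{\theta/2}.$$
By (9), $\operatorname{Tr}\mathcal E\le C\lambda^\theta Q_s$. Integrating from $-\infty$ gives $\kappa N_x\le\mathcal E/\sqrt n$ and $\kappa\dot N_x\le\mathcal E/n$. We claim that, for every $\ell>0$,
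$$\sqrt n\,\dot G_x\le M_x,\qquad A-G_x\le M_x,\qquad\dot G_x\le\frac{G_x}\ell+\frac{\ell}{2n}M_x.\tag{15}$$
The first inequality is immediate. The second follows from $1-f(y)\le L_0e^{\theta y}$. For the third, let $y\le x$. Since $N_y\ge0$,
$$\dot G_y\ge\kappa t^{-\theta}A^{\theta/2}N_yA^{\theta/2}\ge\dot G_x-\frac{x-y}nM_x.$$
Integrate over $y\in[x-\ell,x]$ and use $G_{x-\ell}\ge0$. This is an operator version of Glaeser's inequality for nonnegative functions.

**Step 3: a resolvent estimate.** We show that
$$\Delta:=\int t\operatorname{Tr}\dot G_x\big[(G_x+t)^{-1}-(A+t)^{-1}\big]\,dx\le\frac{8\operatorname{Tr}\mathcal E}{\sqrt n}\le Cq_s(\lambda).\tag{16}$$
Multiply $A-G_x$, $\sqrt n\dot G_x$ and $M_x$ on both sides by $(A+t)^{-1/2}$. Call the results $Y$, $J$ and $M$. Then $0\le Y\le A(A+t)^{-1}$, and the integrand in (16) equals $n^{-1/2}t\operatorname{Tr}JY(1-Y)^{-1}$.

Take a unit eigenvector of $Y$ with eigenvalue $y$. Let $j,\mu$ be the expectations of $J,M$ in it. From (15), optimizing over $\ell$,
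$$j\le\mu,\qquad y\le\mu,\qquad j\le\sqrt{2\mu(1-y)}.$$
These imply $j\le2\mu\sqrt{1-y}$: use the first if $y\le\frac12$, and the other two if $y>\frac12$. Summing over an eigenbasis,
$$\operatorname{Tr}JY(1-Y)^{-1}\le2\operatorname{Tr}Mg(Y),\qquad g(y)=(1-y)^{-1/2}-(1-y)^{1/2}.$$
The function $g$ is operator monotone on $[0,1)$, so $g(Y)\le t^{-1/2}A(A+t)^{-1/2}$. Thus
$$\sqrt n\,\Delta\le2\operatorname{Tr}\Big[\mathcal E\int_0^\infty t^{-1/2-\theta}A^{1+\theta}(A+t)^{-3/2}dt\Big].$$
On the support of $A$, the integral is the beta value $\mathrm B(\frac12-\theta,1+\theta)\le4$. This proves (16).

**Step 4: proof of (12).** By (14), $G_x\le tA^{1/2}(B+t)^{-1}A^{1/2}$. So (8) gives
$$1-p(w\lambda)\ge\int wt\,\#(G_x>wt)\,dx.$$
Average over $w>0$ with the probability measure $\pi(dw)=(1+w)^{-2}dw$:
$$1-\int p(w\lambda)\,\pi(dw)\ge\int t\operatorname{Tr}\big[\log(1+G_x/t)-G_x(G_x+t)^{-1}\big]dx.$$
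The function $x\mapsto t\operatorname{Tr}\log(1+G_x/t)$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Its derivative is the last integrand plus $t\operatorname{Tr}\dot G_x(G_x+t)^{-1}$. Hence
$$\int p(w\lambda)\,\pi(dw)\le\Delta+\int t\operatorname{Tr}\dot G_x(A+t)^{-1}dx.$$
Expanding in the eigenbases of $A$ and $B$, the last integral equals $\int\varphi(y)h(\lambda e^{-y})\,dy$. This is at most $\int h(L_0w\lambda)\,\pi(dw)$, because $e^{-y}$ has law $\pi$ under $\varphi_0$. Now (13) and (16) give
$$\int(p-h)(w\lambda)\,\pi(dw)\le Cq_s(\lambda)\Big(1+\int w^\theta\,\pi(dw)\Big)\le Cq_s(\lambda).$$
The integrand is nonnegative. On $[1,2]$ it is at least $p(\lambda)-h(2\lambda)$. Since $h(2\lambda)-h(\lambda)\le Cq_s(\lambda)$ by (13), we obtain (12).

**Step 5: the error trade-off.** Let $\psi(s)=\log Q_s$, so that $\psi'(s)=E_{P_s}Z$. Put $\log\lambda_0=\psi'(s_0)$ and $\log\lambda_1=\psi'(1)+C_1\sqrt n$. By Chebyshev's inequality, we can fix $C_1$ so that $h(\lambda_1)\ge1-\delta/2$.

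For $\lambda\in[\lambda_0,\lambda_1]$, choose $s\in[s_0,1]$ with $|\psi'(s)-\log\lambda|\le C_1\sqrt n$. For a large constant $L$, let $F=\{1\le Z-\log\lambda\le\log L\}$. Once $\sqrt n\ge\log L$, Berry–Esseen gives
$$h(L\lambda)-h(\lambda)\ge\tfrac15P(F)\ge\tfrac15\lambda^{1-s}Q_sP_s(F)\ge(c\log L-C)\,q_s(\lambda).$$
By (12) and (13), we can therefore fix $L\ge2$ such that $\max(p(\lambda),m(\lambda))\le h(L\lambda)$ on $[\lambda_0,\lambda_1]$. We now bound the supremum (1) in three ranges.

* On $[\lambda_0,\lambda_1]$, we have $(p(\lambda)-\varepsilon)/\lambda\le L\hat\beta(\varepsilon)$.
* For $\lambda\le\lambda_0$, the Chernoff inequality $p(\lambda)\le\lambda^{1-s}Q_s$ of [17] gives $p(\lambda)\le\lambda_0^{1-s_0}Q_{s_0}=e^{-D(P_{s_0}\|P)}\le\varepsilon$.
* For $\lambda\ge\lambda_1$, we have $(p(\lambda)-\varepsilon)/\lambda\le(1-\varepsilon)/\lambda_1\le2(h(\lambda_1)-\varepsilon)/\lambda_1\le2\hat\beta(\varepsilon)$.

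The same bounds hold with $m$ in place of $p$. So both $\beta(\varepsilon)$ and $\beta^{\rm cl}(\varepsilon)$ lie in $[\hat\beta(\varepsilon),L\hat\beta(\varepsilon)]$, which proves (5). ∎

## 6. Proof of Theorem 3

Now put $A=\sigma_n$, $B=\rho_n$ and $H(\lambda)=\operatorname{Tr}(A-\lambda B)_+$. By duality,
$$1-\beta(\varepsilon)=\inf_{\lambda>0}\{\lambda\varepsilon+H(\lambda)\}.$$
Let $\lambda_*=n^{-1/2}\|W\|_\alpha\varepsilon^{-1/\alpha}$, so that $\lambda_*\varepsilon=n^{-1/2}\|W\|_\alpha\varepsilon^\theta$. Since $H$ is nonincreasing,
$$\min\{\lambda_*\varepsilon,H(\lambda_*)\}\le1-\beta(\varepsilon)\le\lambda_*\varepsilon+H(\lambda_*).$$
It suffices to compare $H(\lambda_*)/\lambda_*$ with $\varepsilon$.

Apply Lemma 4 with $X=B^{-\theta/2}A^{1/2}$ and $\phi_0(y)=e^{\theta y}/(1+e^y)$. Then
$$A^{1/2}(B+e^x)^{-1}A^{1/2}=e^{-x/\alpha}X^*\phi_0(K-x)X.$$
Since $|(\log\phi_0)'|\le1$, we have $L_0^{-1}\phi\le\phi_0\le L_0\phi$. Put $U_x=\sqrt n\,N_x/\|W\|_\alpha$. Formula (8) gives
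$$\int e^x\,\#\big(U_x>L_0(e^x/\varepsilon)^{1/\alpha}\big)dx\le\frac{H(\lambda_*)}{\lambda_*}\le\int e^x\,\#\big(L_0U_x>(e^x/\varepsilon)^{1/\alpha}\big)dx.\tag{17}$$

**Upper bound.** For all $x$, we have $U_x\le\bar U:=\int|\dot U_y|\,dy$. By (9), $\|\bar U\|_\alpha\le C$. The right side of (17) is therefore at most $\varepsilon L_0^\alpha\operatorname{Tr}\bar U^\alpha\le C\varepsilon$. This proves (7).

**Lower bound, step 1: a local limit estimate.** Let $(\omega_i,u_i)$ and $(b_j,v_j)$ be the eigenvalues and eigenvectors of $\omega$ and $B$. Put $\ell_0=\operatorname{Tr}\omega\log\omega$. Let $(\xi,\zeta)$ equal $(\log\omega_i-\ell_0,\ \log b_j-x_0)$ with probability $\omega_i|\langle u_i,v_j\rangle|^2$. It is a sum of $n$ independent centred vectors with bounded third absolute moments.

It is enough to show that every subsequence has a further subsequence on which $H(\lambda_*)/(\lambda_*\varepsilon_n)$ is bounded away from zero. So assume that $\operatorname{Cov}(\xi,\zeta)/n\to\Sigma$. For real $v$,
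$$\sqrt n\,E\big[\phi(\zeta)e^{iv\xi/\sqrt n}\big]=\frac{\sqrt n}{2\pi}\int\tilde\phi(iu)\,E\,e^{iu\zeta+iv\xi/\sqrt n}\,du.$$
The last expectation has modulus $|\operatorname{Tr}\omega^{1+iv/\sqrt n}B^{iu}|$, which is at most $e^{-cnS(u)}$ by (10). By (11), the range $|u|>u_0$ is negligible.

On the remaining range, substitute $u/\sqrt n$ for $u$. The central limit theorem gives pointwise convergence, and the integrand is dominated by $Ce^{-cu^2}$. This domination also forces $\Sigma_{22}>0$. The limit is
$$c_1\exp\big[-\tfrac12(\Sigma_{11}-\Sigma_{12}^2/\Sigma_{22})v^2\big],\qquad c_1=(2\pi\Sigma_{22})^{-1/2}\int\phi_0.$$

For $0<\delta\le1$, let $a_\delta$ be the mass of $[-\delta,\delta]$ under the possibly degenerate law $N(0,\Sigma_{11})$. Then $a_\delta\ge c\delta$. Reducing the variance can only increase this mass. Lévy's continuity theorem therefore gives
$$\Pr\{|\xi|\le\delta\sqrt n\}\to a_\delta,\qquad\lim_n\sqrt n\,E\big[\phi(\zeta);\,|\xi|\le\delta\sqrt n\big]\ge c_1a_\delta.\tag{18}$$

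**Step 2: an operator minorant.** Let $\bar\omega=(X^*X)^\alpha/\operatorname{Tr}W^\alpha$, which has the same spectrum as $\omega$. Let $\Pi$ be its spectral projection for $|\log\bar\omega-\ell_0|\le\delta\sqrt n$. Using $Xg(X^*X)X^*=Wg(W)$, we find
$$\operatorname{Tr}\bar\omega\Pi=\Pr\{|\xi|\le\delta\sqrt n\},\qquad\operatorname{Tr}U_{x_0}\Pi\bar\omega^\theta=\sqrt n\,E\big[\phi(\zeta);\,|\xi|\le\delta\sqrt n\big].$$
Put
$$I=[x_0-4\delta\sqrt n,\ x_0+4\delta\sqrt n],\qquad R=\int_I|\dot U_x|\,dx,\qquad Y=\Pi(U_{x_0}-R)\Pi.$$
Then $\Pi U_x\Pi\ge Y$ for $x\in I$, and $\|R\|_\alpha\le C\delta$ by (9). Apply Hölder's inequality against $\Pi\bar\omega^\theta$, whose $1/\theta$-norm is $(\operatorname{Tr}\bar\omega\Pi)^\theta$. With (18), this gives
$$\liminf_n\|Y_+\|_\alpha\ge c_1a_\delta^{1/\alpha}-C\delta\ge c\delta^{1/\alpha}-C\delta.$$
Because $\alpha>1$, we can fix $\delta$ so small that the right side is positive.

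**Step 3: counting eigenvalues.** Since $\phi\le1$, we have $U_{x_0}\le\sqrt n\,\bar\omega^{1/\alpha}$. So for large $n$, every positive eigenvalue $y$ of $Y$ satisfies $y^\alpha\le e^{\ell_0+2\delta\sqrt n}$.

Also $\operatorname{rank}\Pi\le e^{-\ell_0+\delta\sqrt n}$. The positive eigenvalues with $y^\alpha<e^{\ell_0-2\delta\sqrt n}$ thus contribute at most $e^{-\delta\sqrt n}$ to $\operatorname{Tr}Y_+^\alpha$. Call the other positive eigenvalues *good*. By Step 2, $\sum_{\rm good}y^\alpha\ge c$.

By hypothesis, $\log\varepsilon_n=x_0-\ell_0+o(\sqrt n)$. For good $y$, the number $x_y=\log(\varepsilon_ny^\alpha/L_0^\alpha)$ therefore lies within $3\delta\sqrt n$ of $x_0$. The min–max principle and (17) now yield
$$\frac{H(\lambda_*)}{\lambda_*}\ge\sum_{\rm good}\int_{x_0-4\delta\sqrt n}^{x_y}e^x\,dx\ge\frac{\varepsilon_n}{2L_0^\alpha}\sum_{\rm good}y^\alpha\ge c\,\varepsilon_n.\qquad∎$$

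## References

1. T. S. Han, Hypothesis testing with the general source, *IEEE Trans. Inf. Theory* 46 (2000); arXiv:math/0004121.
2. M. Nussbaum, A. Szkoła, The Chernoff lower bound for symmetric quantum hypothesis testing, *Ann. Statist.* 37 (2009).
3. T. Anastasiadis, G. Androulakis, Quantum $f$-divergences via Nussbaum–Szkoła distributions in semifinite von Neumann algebras, arXiv:2604.19853.
4. H. Nagaoka, M. Hayashi, An information-spectrum approach to classical and quantum hypothesis testing for simple hypotheses, arXiv:quant-ph/0206185.
5. H.-C. Cheng, P.-C. Liu, Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics, arXiv:2606.06246.
6. T. Nuradha, S. Bhalerao, C. Hirche, M. M. Wilde, M. Xu, Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing, arXiv:2611.30038.
7. K. Li, Second-order asymptotics for quantum hypothesis testing, *Ann. Statist.* 42 (2014).
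8. M. Tomamichel, M. Hayashi, A hierarchy of information quantities for finite block length analysis of quantum tasks, *IEEE Trans. Inf. Theory* 59 (2013).
9. J. Lizarribar-Carrillo, G. Vazquez-Vilar, T. Koch, Non-asymptotic bounds via the Nussbaum–Szkoła mapping for quantum hypothesis testing, arXiv:2610.39784.
10. M. Mosonyi, T. Ogawa, Quantum hypothesis testing and the operational interpretation of the quantum Rényi relative entropies, *Commun. Math. Phys.* 334 (2015).
11. H.-C. Cheng, L. Gao, On strong converse theorems for quantum hypothesis testing and channel coding, arXiv:2403.13584.
12. V. Strassen, Asymptotische Abschätzungen in Shannons Informationstheorie, *Trans. Third Prague Conf.* (1962). See also V. Y. F. Tan, *Found. Trends Commun. Inf. Theory* 11 (2014), Proposition 2.3.
13. H. Araki, *Lett. Math. Phys.* 19 (1990); H. Kosaki, An inequality of Araki–Lieb–Thirring (von Neumann algebra case), *Proc. Amer. Math. Soc.* 114 (1992).
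14. O. Kenneth, I. Klich, Opposites attract: a theorem about the Casimir force, *Phys. Rev. Lett.* 97 (2006).
15. B. Fuglede, R. V. Kadison, Determinant theory in finite factors, *Ann. of Math.* 55 (1952).
16. C. A. Fuchs, J. van de Graaf, Cryptographic distinguishability measures for quantum-mechanical states, *IEEE Trans. Inf. Theory* 45 (1999).
17. K. M. R. Audenaert et al., Discriminating states: the quantum Chernoff bound, *Phys. Rev. Lett.* 98 (2007).
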